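\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[normalem]{ulem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\pt}{\partial_t}
\newcommand{\px}{\partial_x}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lp}{\mathrm{L}}
\newcommand{\Hs}{\mathrm{H}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[Local limit of viscoelasticity with memory]{The local limit of nonlinear viscoelasticity with fading memory, beyond shock formation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We investigate the motion of a one-dimensional viscoelastic body, $\pt u_\eps=\px v_\eps$, $\pt v_\eps=\px\sigma_\eps$, whose stress $\sigma_\eps$ depends on the history of the strain $u_\eps$ through a kernel $m_\eps\coloneqq\eps^{-1}m(\cdot/\eps)$. As $\eps\searrow0$, one expects to recover nonlinear elastodynamics. For large data and beyond the formation of shocks, this was proved by Tzavaras (\emph{Arch.~Ration.~Mech.~Anal.}, 1999) when the kernel is exponential and the instantaneous elastic response is linear. His proof rests on derivative estimates, which are lost when the viscoelastic solutions carry shocks themselves. We remove both restrictions. Every family of finite-energy weak solutions has a subsequence converging almost everywhere to a weak solution of elastodynamics, for nonlinear instantaneous responses and for general non-increasing kernels, including singular ones. The proof adapts the Volterra--Fourier estimate of De Nitti and Huang for nonlocal traffic models: the energy dissipation controls the high time frequencies of the strain, and the equations of motion pass this control on to all unknowns and all directions. The method also gives global weak solutions for every unbounded convex kernel with finite first moment, and a relaxation limit for small-amplitude entropy solutions of general balance laws with two conserved quantities.
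\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the Cauchy problem for a one-dimensional body with fading memory:
\begin{align}\label{eq:ve}
\begin{cases}
\pt u_\eps-\px v_\eps=0,\qquad \pt v_\eps-\px\sigma_\eps=0, & t>0,\ x\in\R,\\
u_\eps(t,x)=u_0(x), & t\le 0,\ x\in\R,\\
v_\eps(0,x)=v_0(x), & x\in\R.
\end{cases}
\end{align}
Here $u_\eps$ is the strain, $v_\eps$ is the velocity, and the \emph{stress} is
\begin{align}\label{eq:stress}
\sigma_\eps\coloneqq g(u_\eps)+r_\eps+\nu\,\px v_\eps,\qquad
r_\eps(t,x)\coloneqq\int_0^\infty m_\eps(s)\big(\psi(u_\eps(t,x))-\psi(u_\eps(t-s,x))\big)\,\d s,
\end{align}
with a relaxation time $\eps>0$ and a Newtonian viscosity $\nu\ge0$. The case of main interest is $\nu=0$. The data satisfy
\begin{align}\label{ass:data}
u_0,v_0\in\Lp^2(\R),
\end{align}
the \emph{response functions} satisfy
\begin{align}\label{ass:g}
g,\psi\in\mathrm C^1(\R),\qquad g(0)=\psi(0)=0,\qquad 0<c_0\le g',\psi'\le C_0,
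\end{align}
and the \emph{memory kernel} is $m_\eps(\cdot)\coloneqq\eps^{-1}m(\cdot/\eps)$, where
\begin{align}\label{ass:m}
\begin{aligned}
&m\ge0\text{ is non-increasing and locally absolutely continuous on }]0,\infty[,\\
&0<\int_0^\infty s\,m(s)\,\d s<+\infty,\qquad m\text{ is bounded or convex}.
\end{aligned}
\end{align}
Sums of exponentials and the singular kernels $s^{-\alpha}e^{-s}$, $0<\alpha<2$, are admissible. If $m$ is integrable and $\nu=0$, then $\sigma_\eps=\varphi(u_\eps)-m_\eps\ast\psi(u_\eps)$, with the \emph{instantaneous response} $\varphi\coloneqq g+\|m\|_{\Lp^1}\psi$. This is the standard model of \cite{DN81,RHN87}. For $m(s)=e^{-s}$, it reduces to the relaxation law
\begin{align}\label{eq:exp}
\pt\big(\sigma_\eps-\varphi(u_\eps)\big)=-\frac1\eps\big(\sigma_\eps-g(u_\eps)\big).
\end{align}

Let us set
\[
G(p)\coloneqq\int_0^pg(z)\,\d z,\qquad \Phi(p,p')\coloneqq\int_{p'}^p\big(\psi(z)-\psi(p')\big)\,\d z,\qquad E_0\coloneqq\int_\R\Big(\frac{v_0^2}2+G(u_0)\Big)\d x .
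\]
A \emph{finite-energy solution} is a pair $u_\eps,v_\eps\in\Lp^\infty(\R_+;\Lp^2(\R))$ that solves \eqref{eq:ve}--\eqref{eq:stress}, with its initial data, in the sense of distributions and satisfies, for a.\,e.\ $T>0$,
\begin{align}\label{eq:energy}
\int_\R\Big(\frac{v_\eps^2}{2}+G(u_\eps)\Big)(T,x)\,\d x+\int_0^T\!\!\int_\R\Big(\nu|\px v_\eps|^2+\int_0^\infty|m_\eps'(s)|\,\Phi\big(u_\eps(t,x),u_\eps(t-s,x)\big)\,\d s\Big)\d x\,\d t\le E_0 .
\end{align}
This is the natural energy inequality (cf.~\cite{GH88} and \eqref{eq:work} below), from which we have dropped the non-negative energy stored in the memory. By Lemma~\ref{lm:time}, it forces the integral defining $r_\eps$ to converge in $\Lp^2(\R_+\times\R)$, even if $m\notin\Lp^1$.

Small smooth data give global smooth solutions \cite{DN81}, but for regular kernels and nonlinear $\varphi$ large smooth data can break down in finite time \cite{Daf86}. Weak solutions were constructed in \cite{NRT88} for $\psi$ proportional to $\varphi$, and in \cite{Lon78,Eng91,BBN93} for singular kernels under various structural hypotheses.

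As $\eps,\nu\searrow0$, the formal limit of \eqref{eq:ve}--\eqref{eq:stress} is the (local) system of \emph{elastodynamics}
\begin{align}\label{eq:el}
\pt u-\px v=0,\qquad \pt v-\px g(u)=0,\qquad (u,v)(0,\cdot)=(u_0,v_0).
\end{align}
For laws of the type \eqref{eq:exp}, the limit can be justified by relative entropy as long as the solution of \eqref{eq:el} is smooth \cite{LT06}. Beyond shocks, it is known for a scalar analogue with memory \cite{CC07}, and for relaxation systems to which one adds an artificial viscosity dominating the relaxation time \cite{Lu02}. The closest result is due to Tzavaras \cite{Tza99} (see also \cite{GT01}). He proved convergence for large data in the case of \eqref{eq:exp} with \emph{linear} $\varphi$, under the nonlinearity assumption
\begin{align}\label{ass:nl}
\begin{aligned}
&g\in\mathrm C^3(\R),\qquad g'',g'''\in\Lp^2(\R)\cap\Lp^\infty(\R),\\
&g''\text{ never vanishes, or vanishes at a single point and changes sign there}.
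\end{aligned}
\end{align}
In that case the system is semilinear, and differentiating it yields a bound on $\eps\iint(|\px u_\eps|^2+|\px v_\eps|^2)$. If $\varphi$ is nonlinear, this quantity is infinite as soon as $u_\eps$ has a shock. To our knowledge, the limit for large data has remained open for nonlinear $\varphi$, even with the exponential kernel, and for general kernels, even with linear $\varphi$.

We show that the energy inequality alone is enough. We call $(\eta,q)\in\mathrm C^2(\R^2)\times\mathrm C^1(\R^2)$ a \emph{bounded entropy pair} for \eqref{eq:el} if $q_u=-g'(u)\eta_v$, $q_v=-\eta_u$, and $\eta,q,D\eta,D^2\eta$ are bounded.

\begin{theorem}[Local limit]\label{th:main}
Suppose that \eqref{ass:data}--\eqref{ass:m} and \eqref{ass:nl} hold. Let $(u_\eps,v_\eps)$ be finite-energy solutions of \eqref{eq:ve}--\eqref{eq:stress}, with $\nu=\nu(\eps)\ge0$ tending to $0$ as $\eps\searrow0$. Then every sequence $\eps\searrow0$ has a subsequence along which
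\[
(u_\eps,v_\eps)\to(u,v)\quad\text{a.\,e.\ and in }\Lp^p_\loc([0,\infty[\times\R),\ 1\le p<2 .
\]
The limit is a weak solution of \eqref{eq:el} with $\int_\R(v^2/2+G(u))(t,x)\,\d x\le E_0$ for a.\,e.\ $t>0$. For every bounded entropy pair, $\pt\eta(u,v)+\px q(u,v)$ is a locally finite measure on $]0,\infty[\times\R$.
\end{theorem}

The choice $\nu\equiv0$ is allowed, and no relation between $\nu$ and $\eps$ is needed. The next result supplies solutions to which Theorem~\ref{th:main} applies.

\begin{theorem}[Existence]\label{th:ex}
Suppose that \eqref{ass:data}--\eqref{ass:m} hold and let $\eps>0$. A finite-energy solution exists in each of the following cases:
\begin{enumerate}
\item[\textup{(i)}] $m$ is bounded and $\nu>0$;
\item[\textup{(ii)}] $m$ is bounded, $\nu=0$, and $\varphi$ is linear;
\item[\textup{(iii)}] $m$ is unbounded and $\nu=0$.
\end{enumerate}
\end{theorem}

We do not prove existence when $m$ is bounded, $\nu=0$, and $\varphi$ is nonlinear. In that case, Theorem~\ref{th:main} covers all finite-energy solutions that exist, as well as the solutions from (i) with arbitrarily small $\nu>0$.

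The argument is not tied to viscoelasticity. Consider a general relaxation system
\begin{align}\label{eq:rel}
\pt U_\eps+\px F(U_\eps)=\frac1\eps Q(U_\eps),\qquad U=(a,b)\in\R^2\times\R^k,\quad F=(F_1,F_2),\quad Q=(0,Q_2),
\end{align}
where $Q$ vanishes on the equilibrium states $M(a)\coloneqq(a,e(a))$. The maps $F,Q,e$ are smooth near the origin, with $F(0)=0$ and $e(0)=0$. Following the program of \cite{CLL94}, convergence beyond shocks has been obtained for scalar equilibrium equations \cite{CLL94} and for special semilinear or kinetic relaxations \cite{Tza99,Ser00,Bia06}. The next theorem needs no such structure. Like DiPerna's theorem for vanishing viscosity \cite{DiP83}, it takes an $\Lp^\infty$-bound as a hypothesis.

\begin{theorem}[Relaxation systems]\label{th:rel}
Suppose that:
\begin{enumerate}
\item[\textup{(a)}] \eqref{eq:rel} has a smooth entropy pair $(H,\Psi)$ with $DH\cdot Q\le-c\,|b-e(a)|^2$ near $0$, for some $c>0$;
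\item[\textup{(b)}] no eigenvector of $DF(0)$ lies in the range of $DM(0)$ (the Shizuta--Kawashima condition);
\item[\textup{(c)}] the flux $f\coloneqq F_1\circ M$ is strictly hyperbolic and genuinely nonlinear at $0$.
\end{enumerate}
Then there is $\varrho>0$ with the following property. Let $U_\eps$ be weak solutions of \eqref{eq:rel} on $]0,\infty[\times\R$ such that $|U_\eps|\le\varrho$ and $\pt H(U_\eps)+\px\Psi(U_\eps)\le\eps^{-1}(DH\cdot Q)(U_\eps)$. Then every sequence $\eps\searrow0$ has a subsequence along which $U_\eps\to M(a)$ a.\,e., where $\pt a+\px f(a)=0$ and $\pt H(M(a))+\px\Psi(M(a))\le0$.
\end{theorem}

Our starting point is the work of De Nitti and Huang \cite{DH25} on scalar traffic models that are nonlocal in space. They test the Volterra equation for the averaged density against the density itself, bound the resulting Fourier symbol from below, and deduce the convergence of the density from that of its average. We use their estimate in the time variable. For bounded kernels, the lower bound on the symbol is the strong positivity condition of Nohel and Shea \cite{NS76}. The further step needed here is to spread the estimate to the other unknowns and to the space variable, for weak solutions (Lemma~\ref{lm:transfer}). For smooth solutions, this kind of transfer goes back to \cite{SK85}; see also \cite{RS04} for its use in the stability of constant states. Compensated compactness has been applied to averaged quantities in \cite{Fri11,CDH25}.

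\section{Proof of the main result}

If $m$ is bounded, the time average $z_\eps\coloneqq m_\eps\ast\psi(u_\eps)$ obeys a Volterra equation of the second kind,
\begin{align}\label{eq:volterra}
\pt z_\eps(t,x)=m_\eps(0+)\,\psi(u_\eps(t,x))+\int_0^\infty m_\eps'(s)\,\psi(u_\eps(t-s,x))\,\d s .
\end{align}
This is the identity used in \cite{DH25}, with time in place of space. Up to boundary terms, testing it against $u_\eps$ produces the memory dissipation in \eqref{eq:energy}. We shall read this dissipation in Fourier variables.

We write $\|\cdot\|$ for the norm of $\Lp^2(\R^2)$ and $\hat f(\tau,\xi)$ for the unitary Fourier transform in $(t,x)$. For $y\in\R^2$, we set $\Delta_yf\coloneqq f-f(\cdot-y)$, and we abbreviate $\Delta^t_s\coloneqq\Delta_{(s,0)}$ and $\Delta^x_\theta\coloneqq\Delta_{(0,\theta)}$. We use twice the elementary inequality
\begin{align}\label{eq:sinc}
\frac1L\int_0^L2(1-\cos(zs))\,\d s=2\Big(1-\frac{\sin(zL)}{zL}\Big)\ge\frac27\min\{z^2L^2,1\},\qquad L>0,\ z\neq0 .
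\end{align}

\begin{lemma}[Time regularity]\label{lm:time}
Let $m$ satisfy \eqref{ass:m}, and let $u\in\Lp^\infty(\R;\Lp^2(\R))$ with $u(t,\cdot)=u_0$ for $t\le0$. Set
\[
D\coloneqq\int_0^\infty\|\Delta_s^tu\|^2\,|m_\eps'(s)|\,\d s,\qquad\omega(\ell)\coloneqq\sup_{0<s\le\ell}\|\Delta^t_su\|,
\]
and suppose that $D<+\infty$. Then, for all $\ell>0$ and $\kappa\in\,]0,+\infty]$,
\begin{align}\label{eq:time}
m_\eps(\ell)\,\omega(\ell)^2\le C_mD,\qquad\int_0^\kappa m_\eps(s)\,\omega(s)\,\d s\le\Big(2C_mD\int_0^\kappa s\,m_\eps(s)\,\d s\Big)^{1/2}.
\end{align}
The constant $C_m$ depends only on $m$, and $C_m=14$ if $m$ is convex.
\end{lemma}

\begin{proof}
By \eqref{ass:m}, we have $m(s)=\int_s^\infty|m'|$ and $\int_0^\infty\min\{s,\kappa\}^2|m'(s)|\,\d s=2\int_0^\kappa s\,m(s)\,\d s$, and likewise for $m_\eps$.

\uline{Step 1.} \emph{The symbol.} We claim that, for some $c_m>0$,
\begin{align}\label{eq:symbol}
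h(z)\coloneqq\int_0^\infty2(1-\cos(zs))\,|m'(s)|\,\d s\ge c_m\int_0^\infty\min\{z^2s^2,1\}\,|m'(s)|\,\d s\qquad\text{for all }z\in\R .
\end{align}
If $m$ is bounded, we argue as in \cite{DH25}. The function $h$ is continuous, and positive for $z\ne0$. Moreover, $h(z)/z^2\to\int s^2|m'|>0$ as $z\to0$, and $h(z)\to2m(0+)>0$ as $|z|\to\infty$ by the Riemann--Lebesgue lemma. Hence $h(z)\ge c\min\{z^2,1\}$, while the last integral in \eqref{eq:symbol} is at most $C\min\{z^2,1\}$.

If $m$ is convex, then $|m'(s)|=\int\mathbf 1_{\{s<L\}}\,m''(\d L)$ for a.\,e.\ $s$, with $m''\ge0$. For each weight $\mathbf 1_{]0,L[}$, the inequality \eqref{eq:symbol} with $c_m=2/7$ follows from \eqref{eq:sinc}, and it remains to integrate in $L$.

By scaling, \eqref{eq:symbol} also holds for $m_\eps$, with the same constant. We set $C_m\coloneqq4/c_m$.

\uline{Step 2.} \emph{Plancherel's theorem.} Let $w\in\Lp^2(\R^2)$, and let $\omega_w$ be defined like $\omega$. Since $|1-e^{-\mathrm is\tau}|^2\le4\min\{\ell^2\tau^2,1\}$ for $0<s\le\ell$, Step 1 gives
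\begin{align}\label{eq:planch}
\int_0^\infty\omega_w(\ell)^2|m_\eps'(\ell)|\,\d\ell\le C_m\int_{\R^2}\frac{h(\eps\tau)}\eps\,|\hat w|^2\,\d\tau\,\d\xi=C_m\int_0^\infty\|\Delta_s^tw\|^2|m_\eps'(s)|\,\d s .
\end{align}
We apply this to $w\coloneqq e^{-\lambda t}(u-u_0)$, with $\lambda>0$. This function vanishes for $t\le0$, and $\|w\|\le K\lambda^{-1/2}$ with $K$ independent of $\lambda$. Moreover,
\[
\|\Delta^t_sw-e^{-\lambda t}\Delta_s^tu\|=(1-e^{-\lambda s})\|w\|\le K\sqrt\lambda\,s .
\]
Because $\Delta_s^tu=0$ for $t\le0$, it follows that $\|\Delta_s^tw\|\le\|\Delta_s^tu\|+K\sqrt\lambda\,s$, and that $\|\Delta_s^tw\|\to\|\Delta_s^tu\|$ as $\lambda\searrow0$. In particular, $\omega\le\liminf_{\lambda\searrow0}\omega_w$. Since $\int s^2|m_\eps'|<+\infty$, Fatou's lemma turns \eqref{eq:planch} into
\[
\int_0^\infty\omega(\ell)^2\,|m_\eps'(\ell)|\,\d\ell\le C_mD .
\]
As $\omega$ is non-decreasing, this implies the first bound in \eqref{eq:time}. The second follows from
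\[
\int_0^\kappa m_\eps(s)\,\omega(s)\,\d s\le\int_0^\infty\min\{\ell,\kappa\}\,\omega(\ell)\,|m_\eps'(\ell)|\,\d\ell
\]
and the Cauchy--Schwarz inequality.
\end{proof}

The next lemma does not involve the constitutive law.

\begin{lemma}[From time to space-time translations]\label{lm:transfer}
Let $U,V,S,f_1,f_2\in\Lp^2(\R^2)$ satisfy $\pt U-\px V=f_1$ and $\pt V-\px S=f_2$. Then, for all $\ell>0$ and $|y|\le\ell$,
\[
\|\Delta_yV\|+\|\Delta_yS\|\le C\sup_{0<s\le\ell}\big(\|\Delta_s^tU\|+\|\Delta_s^tS\|\big)+C\ell\big(\|f_1\|+\|f_2\|\big),
\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $\phi(z)\coloneqq\min\{\ell|z|,1\}$. The equations read $\tau\hat U-\xi\hat V=-\mathrm i\hat f_1$ and $\tau\hat V-\xi\hat S=-\mathrm i\hat f_2$.

Where $|\xi|\le|\tau|$, the second equation gives $|\hat V|\le|\hat S|+|\hat f_2|/|\tau|$. Therefore,
\[
\phi(\tau)\big(|\hat V|+|\hat S|\big)\le2\phi(\tau)|\hat S|+\ell|\hat f_2| .
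\]
Where $|\xi|>|\tau|$, we have $|\hat V|\le(|\tau||\hat U|+|\hat f_1|)/|\xi|$ and $|\hat S|\le|\hat V|+|\hat f_2|/|\xi|$. In this region $\phi(\xi)|\tau|/|\xi|\le\phi(\tau)$, so that
\[
\phi(\xi)\big(|\hat V|+|\hat S|\big)\le2\phi(\tau)|\hat U|+2\ell|\hat f_1|+\ell|\hat f_2| .
\]
The symbol of $\Delta_y$ is bounded by $2\phi(\max\{|\tau|,|\xi|\})$. On the other hand, \eqref{eq:sinc} shows that
\[
\frac27\,\|\phi(\tau)\hat U\|^2\le\frac1\ell\int_0^\ell\|\Delta_s^tU\|^2\,\d s,
\]
and similarly for $S$. The claim follows from Plancherel's theorem.
\end{proof}

We also need two results from the theory of compensated compactness. \emph{Murat's lemma} \cite{Mur81} states that a bounded sequence in $\mathrm W^{-1,\infty}_\loc$ is precompact in $\Hs^{-1}_\loc$ if it is the sum of a precompact sequence in $\Hs^{-1}_\loc$ and a bounded sequence in $\Lp^1_\loc$. The second result is due to Shearer \cite{She94} for $g''\ne0$ and to Serre and Shearer \cite{SS93} for one inflection point. We state it in the form used in \cite{Tza99,GT01}.

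\begin{lemma}[Shearer; Serre--Shearer]\label{lm:shearer}
Let $g$ satisfy $0<c_0\le g'\le C_0$ and \eqref{ass:nl}, and let $I$ be a bounded open interval. Let $(u_j,v_j)$ be bounded in $\Lp^\infty(I;\Lp^2(\R))$. Suppose that $\pt\eta(u_j,v_j)+\px q(u_j,v_j)$ is precompact in $\Hs^{-1}_\loc(I\times\R)$ for every bounded entropy pair. Then a subsequence of $(u_j,v_j)$ converges a.\,e.\ in $I\times\R$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We set $\ell\coloneqq\eps+\nu$ and may suppose that $\ell\le1$. Constants are independent of $\eps$ and $\nu$.

\uline{Step 1.} \emph{Consequences of the energy inequality.} By \eqref{ass:g}, we have $G(p)\ge c_0p^2/2$ and $\Phi(p,p')\ge c_0(p-p')^2/2$. Thus \eqref{eq:energy} bounds $(u_\eps,v_\eps)$ in $\Lp^\infty(\R_+;\Lp^2(\R))$, and Lemma~\ref{lm:time} applies to $u_\eps$ with $D\le2E_0/c_0$. Its second estimate, with $\kappa=+\infty$, yields
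\[
\|r_\eps\|\le C_0\int_0^\infty m_\eps(s)\,\omega(s)\,\d s\le C\sqrt\eps .
\]
Since the viscous stress is bounded by $\sqrt{\nu E_0}$ in $\Lp^2$, we obtain
\begin{align}\label{eq:defect}
\|\sigma_\eps-g(u_\eps)\|_{\Lp^2(\R_+\times\R)}\le C\sqrt\ell .
\end{align}
Next, we fix $s_0>0$ with $m(s_0)>0$. The first estimate in \eqref{eq:time} gives $\omega(s_0\eps)\le C\sqrt\eps$. Since $\omega$ is subadditive, also $\omega(2\eps)\le C\sqrt\eps$. This bounds $\omega(\ell)$ if $\nu\le\eps$. If $\nu>\eps$, we use $\pt u_\eps=\px v_\eps$ instead, and get $\omega(\ell)\le2\nu\sqrt{E_0/\nu}$. In both cases,
\begin{align}\label{eq:omega}
\sup_{0<s\le\ell}\|\Delta^t_su_\eps\|\le C\sqrt\ell .
\end{align}

\uline{Step 2.} \emph{Translations of all unknowns.} Let $I$ be an open interval with compact closure in $]0,\infty[$, and let $\Omega\coloneqq I\times\R$. We choose $\chi=\chi(t)\in\mathrm C_c^\infty(]0,\infty[)$ equal to $1$ near $\overline I$. From now on, constants may depend on $\chi$. The triple $(\chi u_\eps,\chi v_\eps,\chi\sigma_\eps)$ satisfies the equations of Lemma~\ref{lm:transfer}, with $f_1=\chi'u_\eps$ and $f_2=\chi'v_\eps$ bounded in $\Lp^2(\R^2)$. For $0<s\le\ell$, \eqref{eq:defect} and \eqref{eq:omega} give
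\[
\|\Delta_s^t(\chi u_\eps)\|+\|\Delta_s^t(\chi\sigma_\eps)\|\le C\|\Delta_s^tu_\eps\|+Cs+2\|\chi(\sigma_\eps-g(u_\eps))\|\le C\sqrt\ell .
\]
By Lemma~\ref{lm:transfer}, $\|\Delta_y(\chi v_\eps)\|+\|\Delta_y(\chi\sigma_\eps)\|\le C\sqrt\ell$ for $|y|\le\ell$. To return to the strain, we note that
\[
c_0|\Delta_yu_\eps|\le|\Delta_yg(u_\eps)|\le|\Delta_y\sigma_\eps|+|\Delta_y(\sigma_\eps-g(u_\eps))| .
\]
Using \eqref{eq:defect} once more, we conclude that, for $\ell$ small enough,
\begin{align}\label{eq:key}
\sup_{|y|\le\ell}\Big(\|\Delta_yu_\eps\|_{\Lp^2(\Omega)}+\|\Delta_yv_\eps\|_{\Lp^2(\Omega)}+\|\Delta_y\sigma_\eps\|_{\Lp^2(\Omega)}\Big)\le C\sqrt\ell .
\end{align}

\uline{Step 3.} \emph{Entropy production of the averaged solutions.} Let $\rho\ge0$ be a smooth mollifier supported in the unit ball of $\R^2$, let $\rho_\ell\coloneqq\ell^{-2}\rho(\cdot/\ell)$, and write $\bar f\coloneqq\rho_\ell\ast f$. We have $f-\bar f=\int\rho_\ell(y)\Delta_yf\,\d y$ and $\nabla_{t,x}\bar f=-\int\nabla\rho_\ell(y)\Delta_yf\,\d y$. Hence, by \eqref{eq:key},
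\begin{align}\label{eq:filter}
\|f-\bar f\|_{\Lp^2(\Omega)}\le C\sqrt\ell,\qquad\|\nabla_{t,x}\bar f\|_{\Lp^2(\Omega)}\le\frac C{\sqrt\ell}\qquad\text{for }f=u_\eps,\,v_\eps,\,\sigma_\eps .
\end{align}
In $\Omega$, the smooth functions $\bar u_\eps,\bar v_\eps$ solve
\[
\pt\bar u_\eps-\px\bar v_\eps=0,\qquad\pt\bar v_\eps-\px g(\bar u_\eps)=\px R_\eps,\qquad R_\eps\coloneqq\bar\sigma_\eps-g(\bar u_\eps).
\]
Since $|R_\eps|\le|\bar\sigma_\eps-\sigma_\eps|+|\sigma_\eps-g(u_\eps)|+C_0|u_\eps-\bar u_\eps|$, we have $\|R_\eps\|_{\Lp^2(\Omega)}\le C\sqrt\ell$. For a bounded entropy pair, evaluated at $(\bar u_\eps,\bar v_\eps)$, the chain rule gives
\begin{align}\label{eq:prod}
\pt\eta+\px q=\eta_v\,\px R_\eps=\px(\eta_vR_\eps)-R_\eps\big(\eta_{uv}\,\px\bar u_\eps+\eta_{vv}\,\px\bar v_\eps\big)\eqqcolon\mathcal I_1+\mathcal I_2 .
\end{align}
The term $\mathcal I_1$ tends to $0$ in $\Hs^{-1}(\Omega)$, and $\mathcal I_2$ is bounded in $\Lp^1(\Omega)$ by \eqref{eq:filter}. The left-hand side is bounded in $\mathrm W^{-1,\infty}(\Omega)$. By Murat's lemma, it is precompact in $\Hs^{-1}_\loc(\Omega)$.

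\uline{Step 4.} \emph{Removing the average.} By Lemma~\ref{lm:shearer}, a subsequence of $(\bar u_\eps,\bar v_\eps)$ converges a.\,e.\ in $\Omega$. By the first bound in \eqref{eq:filter}, a further subsequence of $(u_\eps,v_\eps)$ converges a.\,e.\ to the same limit. Exhausting $]0,\infty[$ by intervals $I$, we obtain a diagonal subsequence converging a.\,e.\ in $\R_+\times\R$ to some $(u,v)$. The uniform bound in $\Lp^\infty(\R_+;\Lp^2(\R))$ upgrades this to convergence in $\Lp^p_\loc([0,\infty[\times\R)$ for $p<2$.

Since $g$ is Lipschitz continuous, \eqref{eq:defect} shows that $\sigma_\eps\to g(u)$ in $\Lp^1_\loc([0,\infty[\times\R)$. We can thus pass to the limit in the weak formulation of \eqref{eq:ve}, including the initial data. The energy bound follows from \eqref{eq:energy} and Fatou's lemma. Finally, letting $\eps\searrow0$ in \eqref{eq:prod} shows that $\pt\eta(u,v)+\px q(u,v)$ is a finite measure on each $\Omega$.
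\end{proof}

\begin{remark}[Convergence rate before shocks]
Suppose that \eqref{eq:el} has a solution $(u^*,v^*)$ in $\mathrm W^{1,\infty}\cap\Hs^1$ on $]0,T[\times\R$, and let
\[
\mathcal H(t)\coloneqq\int_\R\Big(\frac{(v_\eps-v^*)^2}2+G(u_\eps)-G(u^*)-g(u^*)(u_\eps-u^*)\Big)\d x
\]
be the usual relative energy. Testing \eqref{eq:ve} against $(g(u^*),v^*)$ and using \eqref{eq:energy} and \eqref{eq:defect}, we get
\[
\mathcal H(t)\le\int_0^t\!\!\int_\R\px v^*\,\big(\sigma_\eps-g(u^*)-g'(u^*)(u_\eps-u^*)\big)\,\d x\,\d s\le C\int_0^t\mathcal H(s)\,\d s+C\sqrt{\eps+\nu}.
\]
By Gronwall's lemma, the whole family converges to $(u^*,v^*)$ in $\Lp^\infty(0,T;\Lp^2(\R))$, at rate $(\eps+\nu)^{1/4}$.
\end{remark}

\begin{remark}[Scope]
The proof uses the memory law only through the bounds $\Phi(p,p')\ge c_0(p-p')^2/2$ and $|\partial_p\Phi(p,p')|\le C_0|p-p'|$. Theorem~\ref{th:main} therefore holds for every single-integral stress $r_\eps=\int_0^\infty m_\eps(s)\,\partial_p\Phi(u_\eps(t),u_\eps(t-s))\,\d s$ with these properties, such as the K-BKZ laws, in which $\Phi$ depends only on $p-p'$. On the other hand, we do not treat superlinear $g$, and we do not prove that the limit is unique after shocks form. We also obtain the energy inequality for the limit only in integrated form, since we do not exclude concentration in $\Lp^2$.
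\end{remark}

\section{Existence of finite-energy solutions}

\begin{proof}[Proof of Theorem~\ref{th:ex}]
As $\eps$ is fixed, we drop it from the unknowns and write $k\coloneqq m_\eps$.

\uline{Step 1.} \emph{The work of the memory stress.} Let $k$ be bounded, and let $\pt u\in\Lp^2(]0,T[\times\R)$, with $u=u_0$ for $t\le0$. The function $Y(t,s,x)\coloneqq\Phi(u(t,x),u(t-s,x))$ vanishes at $t=0$ and at $s=0$, and
\[
(\pt+\partial_s)Y=\big(\psi(u(t,x))-\psi(u(t-s,x))\big)\,\pt u(t,x).
\]
We integrate this identity over $]0,T[\times]0,\ell[\times\R$, and then in $\ell$ against $|k'(\ell)|$. The result is
\begin{align}\label{eq:work}
\int_0^T\!\!\int_\R r\,\pt u\,\d x\,\d t=\int_\R\int_0^\infty k(s)\,Y(T,s,x)\,\d s\,\d x+\int_0^T\!\!\int_\R\int_0^\infty|k'(\ell)|\,Y(t,\ell,x)\,\d\ell\,\d x\,\d t .
\end{align}
If $(u,v)$ is a solution with $v\in\Lp^2(0,T;\Hs^1(\R))$, we may test the momentum equation against $v$. Since $Y\ge0$, \eqref{eq:work} then yields \eqref{eq:energy}.

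\uline{Step 2.} \emph{Case \textup{(i)}.} Since $k\in\Lp^1$, the map $\mathcal S\colon u\mapsto g(u)+r$ satisfies
\[
\|\mathcal S[u](t)-\mathcal S[\tilde u](t)\|_{\Lp^2(\R)}\le L\sup_{s\le t}\|u(s)-\tilde u(s)\|_{\Lp^2(\R)}
\]
for some $L>0$. Given $u\in\mathrm C([0,T];\Lp^2(\R))$ with $u(0)=u_0$, let $v\in\Lp^2(0,T;\Hs^1(\R))$ solve the heat equation $\pt v-\nu\px^2v=\px\mathcal S[u]$ with $v(0)=v_0$. We set $\mathcal Tu\coloneqq u_0+\int_0^t\px v\,\d s$. The energy estimate for the heat equation gives
\[
\|\mathcal Tu(t)-\mathcal T\tilde u(t)\|^2_{\Lp^2(\R)}\le\frac{TL^2}{\nu^2}\int_0^t\sup_{s'\le s}\|u(s')-\tilde u(s')\|_{\Lp^2(\R)}^2\,\d s .
\]
Hence a power of $\mathcal T$ is a contraction, for every $T$. The fixed point is a global solution, and Step 1 applies to it.

\uline{Step 3.} \emph{Case \textup{(ii)}.} Let $\varphi(u)=Eu$, so that $\sigma=Eu-z$ with $z=k\ast\psi(u)$. Let $\mathcal Z[u]$ denote the right-hand side of \eqref{eq:volterra}. The problem is equivalent to
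\[
\pt\sigma-E\px v=-\mathcal Z[u],\qquad\pt v-\px\sigma=0,\qquad\pt z=\mathcal Z[u],\qquad u=\frac{\sigma+z}E,
\]
with $(\sigma,v,z)(0)=(g(u_0),v_0,\|k\|_{\Lp^1}\psi(u_0))$. The linear part generates a bounded group on $\Lp^2(\R)^3$, and $\mathcal Z$ obeys the same kind of Lipschitz bound as $\mathcal S$. Picard iteration gives a unique global mild solution, which depends Lipschitz continuously on $(u_0,v_0)$ in $\mathrm C([0,T];\Lp^2(\R))$. Comparing the solution with its translates in $x$, we see that $\Hs^1$-data stay in $\Hs^1$, so that Step 1 applies to them. For $\Lp^2$-data, \eqref{eq:energy} follows by density and Fatou's lemma.

\uline{Step 4.} \emph{Case \textup{(iii)}: compactness of velocity and stress.} Now $k$ is convex and $k(0+)=+\infty$. For large $n$, the kernel $k_n\coloneqq k(\cdot+1/n)\le k$ is bounded and convex, and satisfies \eqref{ass:m}. Let $(u_n,v_n)$ be the solution from case (i) with kernel $k_n$ and viscosity $1/n$. We denote its stress by $\sigma_n$, its memory stress by $r_n$, and the modulus of $u_n$ from Lemma~\ref{lm:time} by $\omega_n$. That lemma holds with $C_m=14$ for all $n$. Hence $r_n$ is bounded in $\Lp^2(\R^2)$, and
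\begin{align}\label{eq:omegan}
\limsup_{n\to\infty}\omega_n(\ell)^2\le\frac C{k(\ell)}\to0\quad\text{as }\ell\searrow0 .
\end{align}
We split $r_n=r_n^{<\kappa}+r_n^{>\kappa}$ according to whether $s<\kappa$ or $s>\kappa$ in \eqref{eq:stress}. Then
\begin{align}\label{eq:split}
\|r_n^{<\kappa}\|\le C\Big(\int_0^\kappa s\,k(s)\,\d s\Big)^{1/2},\qquad\|\Delta_s^tr_n^{>\kappa}\|\le2C_0\,\omega_n(s)\int_\kappa^\infty k .
\end{align}
Moreover, $n^{-1}\px v_n\to0$ in $\Lp^2$. Letting first $n\to\infty$, then $\ell\searrow0$, and then $\kappa\searrow0$, we find
\[
\lim_{\ell\searrow0}\,\limsup_{n\to\infty}\,\sup_{0<s\le\ell}\big(\|\Delta_s^t(\chi u_n)\|+\|\Delta_s^t(\chi\sigma_n)\|\big)=0\qquad\text{for all }\chi\in\mathrm C_c^\infty(]0,\infty[).
\]
By Lemma~\ref{lm:transfer} and the Kolmogorov--Riesz theorem, $v_n$ and $S_n\coloneqq g(u_n)+r_n=\sigma_n-n^{-1}\px v_n$ are precompact in $\Lp^2_\loc(]0,\infty[\times\R)$. Being bounded in $\Lp^2(]0,T[\times\R)$, they are precompact in $\Lp^1(]0,T[\times J)$ for every $T>0$ and every bounded interval $J$.

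\uline{Step 5.} \emph{Case \textup{(iii)}: compactness of the strain.} We invert the Volterra equation $S_n=g(u_n)+r_n$ by a Kato-type argument. Fix $\theta\in\R$ and let $w\coloneqq\Delta^x_\theta\psi(u_n)$, which has the same sign as $\Delta^x_\theta g(u_n)$. Applying $\Delta^x_\theta$ to the equation and multiplying by this sign, we obtain
\[
|\Delta^x_\theta g(u_n)|+\int_0^\infty k_n(s)\big(|w(t,x)|-|w(t-s,x)|\big)\,\d s\le|\Delta^x_\theta S_n| .
\]
For every $s>0$, we have $\int_0^T(|w(t,x)|-|w(t-s,x)|)\,\d t\ge-s\,|\Delta^x_\theta\psi(u_0)(x)|$. Therefore,
\[
c_0\int_0^T\!\!\int_J|\Delta^x_\theta u_n|\,\d x\,\d t\le\int_0^T\!\!\int_J|\Delta^x_\theta S_n|\,\d x\,\d t+\int_0^\infty s\,k(s)\,\d s\int_J|\Delta^x_\theta\psi(u_0)|\,\d x .
\]
The right-hand side tends to $0$ as $\theta\to0$, uniformly in $n$. Together with \eqref{eq:omegan}, this shows that, along a subsequence, $(u_n,v_n)\to(u,v)$ a.\,e.\ and in $\Lp^1_\loc([0,\infty[\times\R)$.

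Since $k_n'\to k'$ a.\,e., Fatou's lemma gives \eqref{eq:energy} for $(u,v)$. By Lemma~\ref{lm:time}, the memory stress $r$ of $u$ is then well defined, and $r^{<\kappa}$ obeys the first bound in \eqref{eq:split}. For fixed $\kappa$, we have $k_n\to k$ in $\Lp^1(]\kappa,\infty[)$, and so $r_n^{>\kappa}\to r^{>\kappa}$ in $\Lp^1(]0,T[\times J)$. Letting $\kappa\searrow0$, we conclude that $\sigma_n\to g(u)+r$ in $\Lp^1(]0,T[\times J)$. Hence $(u,v)$ is a finite-energy solution.
\end{proof}

\section{Relaxation systems}

For \eqref{eq:rel}, the role of Lemma~\ref{lm:transfer} is played by the Shizuta--Kawashima condition. It says that the balance laws, restricted to equilibrium states and linearized at $0$, form an overdetermined elliptic system in $(t,x)$.

\begin{proof}[Proof of Theorem~\ref{th:rel}]
We write $U_\eps=(a_\eps,b_\eps)$, extend it by $0$ for $t<0$, and suppose that $\eps\le1$. We fix $\chi\in\mathrm C_c^\infty(]0,\infty[\times\R)$. Constants $C$ depend only on the system, while constants $C_\chi$ may also depend on $\chi$.

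\uline{Step 1.} \emph{Translation estimate.} Testing the entropy inequality against $\chi^2$ and using (a), we obtain
\begin{align}\label{eq:neq}
\|\chi(b_\eps-e(a_\eps))\|\le C_\chi\sqrt\eps .
\end{align}
Let $A_0\coloneqq DM(0)$ and $A_1\coloneqq DF(0)DM(0)$. By (b), the real matrix $\tau A_0+\xi A_1$ is injective for $(\tau,\xi)\ne0$. By homogeneity,
\begin{align}\label{eq:elliptic}
|(\tau,\xi)|\,|\zeta|\le C\,|(\tau A_0+\xi A_1)\zeta|\qquad\text{for all }\zeta\in\mathbb C^2 .
\end{align}
We write $M(a)=A_0a+N_0(a)$ and $F(M(a))=A_1a+N_1(a)$. On $\{|a|\le\varrho\}$, the maps $N_0,N_1$ have Lipschitz constant at most $C\varrho$. Multiplying \eqref{eq:rel} by $\chi$, we see that $Z\coloneqq\chi a_\eps$ satisfies
\[
\pt\big(A_0Z+\chi N_0(a_\eps)+B_0\big)+\px\big(A_1Z+\chi N_1(a_\eps)+B_1\big)=B_2,
\]
where
\[
B_0\coloneqq\chi\big(U_\eps-M(a_\eps)\big),\quad B_1\coloneqq\chi\big(F(U_\eps)-F(M(a_\eps))\big),\quad B_2\coloneqq\frac\chi\eps Q(U_\eps)+U_\eps\pt\chi+F(U_\eps)\px\chi .
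\]
Since $Q\circ M=0$, \eqref{eq:neq} gives $\|B_0\|+\|B_1\|+\eps\|B_2\|\le C_\chi\sqrt\eps$.

We apply $\Delta_y$, take the Fourier transform, and use \eqref{eq:elliptic}. As the symbol of $\Delta_y$ is at most $|y|\,|(\tau,\xi)|$, we get
\[
\|\Delta_yZ\|\le C\sum_{i=0,1}\big(\|\Delta_y(\chi N_i(a_\eps))\|+\|B_i\|\big)+C|y|\,\|B_2\| .
\]
Furthermore,
\[
\|\Delta_y(\chi N_i(a_\eps))\|\le C\varrho\,\|\chi\Delta_ya_\eps\|+C_\chi|y|\le C\varrho\,\|\Delta_yZ\|+C_\chi|y| .
\]
If $\varrho$ is small, independently of $\chi$, the terms with $\|\Delta_yZ\|$ can be absorbed. This leaves
\[
\sup_{|y|\le\eps}\|\Delta_y(\chi a_\eps)\|\le C_\chi\sqrt\eps .
\]

\uline{Step 2.} \emph{Compactness.} The average $\bar a_\eps\coloneqq\rho_\eps\ast a_\eps$ takes values in $\{|a|\le\varrho\}$ and solves
\[
\pt\bar a_\eps+\px f(\bar a_\eps)=\px R_\eps,\qquad R_\eps\coloneq f(\bar a_\eps)-\rho_\eps\ast F_1(U_\eps).
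\]
By Step 1 and \eqref{eq:neq}, the functions $a_\eps-\bar a_\eps$, $\eps\px\bar a_\eps$, and $R_\eps$ are $O(\sqrt\eps)$ in $\Lp^2_\loc(]0,\infty[\times\R)$. For any $\mathrm C^2$ entropy pair $(\eta,q)$ of the flux $f$,
\[
\pt\eta(\bar a_\eps)+\px q(\bar a_\eps)=\px\big(D\eta(\bar a_\eps)\cdot R_\eps\big)-D^2\eta(\bar a_\eps)\,\px\bar a_\eps\cdot R_\eps ,
\]
and this is precompact in $\Hs^{-1}_\loc$ by Murat's lemma.

DiPerna's theorem \cite{DiP83} states that, for a strictly hyperbolic and genuinely nonlinear system of two conservation laws, a uniformly bounded sequence with this property has an a.\,e.\ convergent subsequence. By (c), it applies once $\varrho$ is small. Since $a_\eps-\bar a_\eps$ and $b_\eps-e(a_\eps)$ tend to $0$ in $\Lp^2_\loc$, a subsequence of $U_\eps$ converges a.\,e.\ to some $M(a)$. By dominated convergence, we can pass to the limit in $\pt a_\eps+\px F_1(U_\eps)=0$ and in $\pt H(U_\eps)+\px\Psi(U_\eps)\le0$.
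\end{proof}

\end{document}
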